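# Reconstruction of Networks from Motifs: Optimal Orders and Stability Constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chowdhury and Mémoli proved that a compact network satisfying certain topological conditions is determined, up to weak isomorphism, by the full sequence of its motif sets. We prove a quantitative version for arbitrary networks. For every motif order, we determine up to absolute constants how well the motif sets control the network distance. When all orders are used, we determine the best bound exactly. A network with $n$ nodes is recovered from its motifs of order $n+1$ with Lipschitz constant $n+O(1)$; this order is optimal, and the constant is optimal up to the additive term. As consequences, we remove the topological conditions from the reconstruction theorem and identify exactly the bounded networks that their motifs determine. We also show that the best constant comparing the Gromov–Hausdorff distance with its modified version on $n$-point metric spaces lies between $n-2$ and $n$.

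## 1 Introduction

### 1.1 Background

The network distance $d_{\mathcal N}$ extends the Gromov–Hausdorff distance to sets with an arbitrary weight function. The central results of Chowdhury and Mémoli describe when it vanishes [CM17, Theorems 3.2.1 and 3.2.2]. Two compact, first countable networks are at distance zero exactly when some correspondence between them preserves all weights. If they are also separable and weakly coherent, this is equivalent to equality of all their motif sets, and to strong isomorphism of their skeleta.

This theorem needs exact equality of motif sets of every order. We ask how many orders are needed, and how an error in the motifs affects the reconstructed network.

### 1.2 Setup

A *network* is a nonempty set $X$ with a function $\omega_X:X\times X\to\mathbb R$. No topology is assumed. A *correspondence* is a relation $R\subseteq X\times Y$ that projects onto both factors. Put

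$$\operatorname{dis}(R)=\sup_{(x,y),(x',y')\in R}|\omega_X(x,x')-\omega_Y(y,y')|,\qquad d_{\mathcal N}(X,Y)=\tfrac12\inf_R\operatorname{dis}(R).$$

The distortion of a map is that of its graph.

The *motif set* $\mathrm M_k(X)$ consists of the matrices $(\omega_X(x_i,x_j))_{i,j}$ with $x_1,\dots,x_k\in X$, repetitions allowed. Let $d_k(X,Y)$ be the Hausdorff distance between $\mathrm M_k(X)$ and $\mathrm M_k(Y)$ in the $\ell^\infty$ norm, and let $d_\infty=\sup_k d_k$. Then

$$d_1\le d_2\le\dots\le d_\infty\le 2d_{\mathcal N}.$$

The last inequality is the stability of motif sets [CM17, §4.3], whose proof uses no topology.

To state a reverse inequality, define

$$\rho_n(X)=\inf\{d_{\mathcal N}(X,Z):|Z|\le n\}.$$

The *modulus of reconstruction* is

$$\Phi_{n,k}(r,\varepsilon)=\sup\{d_{\mathcal N}(X,Y):\rho_n(X)\le r,\ d_k(X,Y)\le\varepsilon\}.$$

No separate condition is placed on $Y$.

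### 1.3 Main contributions and results

**I.** We determine $\Phi_{n,k}$ for all $n,k\ge1$ and $r,\varepsilon\ge0$ (Theorem 3.1.1). Here $\asymp$ means equality up to absolute constant factors.

| Motif order | $\Phi_{n,k}(r,\varepsilon)$ |
|---|---|
| $k\le n$ | $=\infty$ |
| $k=n+1$ | $\asymp n(r+\varepsilon)$ |
| $n+2\le k<\infty$ | $\asymp r+n\varepsilon$ |
| $k=\infty$ | $=2r+(n-\frac12)\varepsilon$ |

**II.** There is an absolute constant $C$ such that, whenever $|X|\le n$ and $Y$ is arbitrary,

$$d_{\mathcal N}(X,Y)\le(n+C)\,d_{n+1}(X,Y).$$

The order $n+1$ cannot be lowered, and the factor cannot be less than $n-\frac12$ (Theorem 3.2.1).

**III.** The theorems of [CM17] quoted above hold without first countability, separability or coherence, and compact networks always admit optimal correspondences. Compactness is necessary: a bounded network is determined by its motifs exactly when it is at distance zero from a compact network (Theorem 3.3.1).

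**IV.** For metric spaces with $|X|\le n$, we have $d_{\rm GH}\le n\,\widehat d_{\rm GH}$, where $\widehat d_{\rm GH}$ is the modified Gromov–Hausdorff distance. No factor below $n-2$ is possible (Theorem 3.4.1).

### 1.4 Related literature

Reconstruction of compact metric spaces from curvature sets is due to Gromov [Gro99]. Mémoli [Mém12] introduced $\widehat d_{\rm GH}$ and identified it with $\frac12d_\infty$. He also proved that it is topologically equivalent to $d_{\rm GH}$ on precompact families.

The closest quantitative work is that of Oles and Vixie [OV22]. They proved $d_{\rm GH}\le(2n-1)\widehat d_{\rm GH}$ for spaces with at most $n$ points, and gave examples in which the ratio is of order $\log n$. For compact spaces with $n$-point $\eta$-nets, their bound has an additional term $2n\eta$. This term does not tend to zero even for an interval. Our upper bounds for $k=\infty$ and for metric spaces refine their argument by nested images.

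For unweighted graphs with no error, the role of the order $n+1$ is known from the theory of point-determining graphs and full homomorphisms [Sum73, FH08, HH13]. Lemma 2.3.1 adapts two ideas to real weights. One is Bondy's cycle argument [Bon72]. The other is the study, in those papers, of pairs distinguished by a single vertex. We also use the union-by-size rule from data structures, a standard ultrapower construction, and the limiting argument for correspondences from [CM18].

### 1.5 Organization

Section 2 develops the tools and the extremal networks. Section 3 contains the reconstruction theorems, and Section 4 lists what remains open. Longer proofs are collected at the end of their sections.

## 2 Networks, motifs, and separated sets

### 2.1 Definitions

Following [CM17], for $A\subseteq X$ put

$$\delta_A(x,x')=\sup_{a\in A}\max\{|\omega_X(x,a)-\omega_X(x',a)|,\ |\omega_X(a,x)-\omega_X(a,x')|\}.$$

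This is a pseudometric, possibly taking the value $\infty$, and it increases with $A$. The following facts are immediate from the definitions.

- **(F1)** We have $|\omega_X(x,y)-\omega_X(x',y')|\le\delta_X(x,x')+\delta_X(y,y')$. So if every node is within $\delta_X$-distance $s$ of a node of $A$, then $X$ maps onto $A$ with distortion at most $2s$.
- **(F2)** If $\varphi:A\to Y$ has distortion at most $t$, then $\delta_{\varphi(A)}(\varphi x,\varphi x')\ge\delta_A(x,x')-2t$ for $x,x'\in A$. In particular, $\varphi x=\varphi x'$ implies $\delta_A(x,x')\le2t$.
- **(F3)** If $\varphi:X\to Z$ and $\psi:Y\to Z$ have the same image, then $2d_{\mathcal N}(X,Y)\le\operatorname{dis}\varphi+\operatorname{dis}\psi$. Every correspondence contains the graph of a map. Hence $2\rho_n(X)$ is the infimal distortion of a map from $X$ to a network with at most $n$ nodes.
- **(F4)** If $d_k(X,Y)<\varepsilon$, then any set of at most $k$ nodes of either network maps into the other with distortion at most $\varepsilon$. If there are maps $X\to Y$ and $Y\to X$ of distortion at most $\varepsilon$, then $d_\infty(X,Y)\le\varepsilon$.

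**Definition 2.1.1.** Let $s\ge0$. A finite nonempty set $S\subseteq X$ is *$s$-separated* if $\delta_S(x,x')>s$ for all distinct $x,x'\in S$. Such a set is *saturated* if adding one or two nodes never gives an $s$-separated set.

A subset of a separated set need not be separated, since it may omit the nodes that tell a pair apart. This is the reason that the orders $n+1$ and $n+2$ behave differently.

### 2.2 Projections onto separated sets

An *$s$-projection* onto $S$ is a map $\pi:X\to S$ that fixes $S$ and satisfies $\delta_{S\cup\{x\}}(x,\pi x)\le s$ for all $x$.

**Lemma 2.2.1.** *Let $S\subseteq X$ be $s$-separated.*

1. *If $\pi$ is an $s$-projection onto $S$, then $|\omega_X(x,y)-\omega_X(\pi x,\pi y)|\le4s$, unless $x,y$ are distinct nodes outside $S$ and $S\cup\{x,y\}$ is $s$-separated.*
2. *If $S$ is saturated, then there is an $s$-projection onto $S$, and its distortion is at most $4s$.*

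**Proposition 2.2.2.** *Let $\sigma\ge0$ and $d_n(X,Y)<\varepsilon$. Suppose that neither network contains a $\sigma$-separated set with $n+1$ or $n+2$ nodes. Then*

$$2d_{\mathcal N}(X,Y)\le4\sigma+(8n-7)\varepsilon.$$

### 2.3 Deleting a node

**Lemma 2.3.1.** *Let $T$ be a network with $m\ge3$ nodes. For each $v\in T$, let $e_v$ be a pair of distinct nodes of $T\setminus\{v\}$ with $\delta_{T\setminus\{v\}}(e_v)\le t$.*

1. *Some $v$ satisfies $\delta_T(e_v)\le(m-1)t$.*
2. *If $T$ is $3t$-separated, then every $v$ satisfies this inequality.*

### 2.4 Network models: layered and sawtooth networks

The first model gives the sharp constants for $k=\infty$.

**Proposition 2.4.1 (Layered networks).** *For all $n\ge1$ and $r,\varepsilon\ge0$, there are symmetric networks $X,Y$ with*

$$\rho_n(X)\le r,\qquad d_\infty(X,Y)\le\varepsilon,\qquad d_{\mathcal N}(X,Y)\ge2r+(n-\tfrac12)\varepsilon.$$

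*If $r=0$, both can be chosen with $n$ nodes and with all weights in $[-n\varepsilon,n\varepsilon]$.*

The second model, a relative of the directed circles of [CM17], shows the loss at order $n+1$.

**Proposition 2.4.2 (Sawtooth networks).** *For all $n\ge1$, there are finite networks $X,Y$ with*

$$\rho_n(X)\le\tfrac12,\qquad \mathrm M_{n+1}(X)=\mathrm M_{n+1}(Y),\qquad d_{\mathcal N}(X,Y)\ge\tfrac{n+2}{16}.$$

### 2.5 Proofs from Section 2

#### 2.5.1 Proof of Lemma 2.2.1

Write $\omega=\omega_X$, and write $a\approx b$ when $|a-b|\le s$.

If $x$ or $y$ lies in $S$, then $\omega(x,y)\approx\omega(\pi x,\pi y)$. If $x=y$, then $\omega(x,x)\approx\omega(\pi x,x)\approx\omega(\pi x,\pi x)$.

Now let $x,y$ be distinct nodes outside $S$, and suppose $T=S\cup\{x,y\}$ is not $s$-separated. Some pair in $T$ has $\delta_T\le s$, and this pair is not contained in $S$. If it is $\{x,c\}$ with $c\in S$, then

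$$\omega(x,y)\approx\omega(c,y)\approx\omega(c,\pi y)\approx\omega(x,\pi y)\approx\omega(\pi x,\pi y).$$

The case $\{y,c\}$ is symmetric. If the pair is $\{x,y\}$, then

$$\omega(x,y)\approx\omega(x,x)\approx\omega(\pi x,x)\approx\omega(\pi x,y)\approx\omega(\pi x,\pi y).$$

This proves (1).

For (2), let $x\notin S$. The set $S\cup\{x\}$ is not $s$-separated, and any offending pair contains $x$. Let $\pi x$ be the other member of such a pair, and apply (1). ∎

#### 2.5.2 Proof of Proposition 2.2.2

Put $s_m=\sigma+2(n+1-m)\varepsilon$. Choose the largest $m\le n$ such that one of the two networks has an $s_m$-separated set $S$ with $m$ nodes. The value $m=1$ is always available. By symmetry, assume $S\subseteq X$.

Let $f:S\to Y$ have distortion at most $\varepsilon$, and put $s=s_{m+1}\ge\sigma$. By (F2), $f$ is injective and $f(S)$ is $s$-separated.

Neither network has an $s$-separated set with $m+1$ or $m+2$ nodes. For sizes at most $n$, this follows from the choice of $m$. For larger sizes, it follows from the hypothesis. So $S$ and $f(S)$ are both saturated at scale $s$. Let $\pi_X$ and $\pi_Y$ be $s$-projections onto them, and define

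$$R=\{(x,f\pi_Xx):x\in X\}\cup\{(f^{-1}\pi_Yy,y):y\in Y\}.$$

Two pairs of the same kind contribute at most $4s+\varepsilon$ to $\operatorname{dis}(R)$. For mixed pairs, put $a=\pi_Xx$ and $b=f^{-1}\pi_Yy$. The successive differences in

$$\omega_X(x,b),\quad\omega_X(a,b),\quad\omega_Y(fa,fb),\quad\omega_Y(fa,y)$$

are at most $s$, $\varepsilon$ and $s$. The transposed weights behave in the same way. Thus $\operatorname{dis}(R)\le4s+\varepsilon$, and $s\le\sigma+2(n-1)\varepsilon$. ∎

#### 2.5.3 Proof of Lemma 2.3.1

The pairs $e_v$ are the edges of a loopless multigraph with $m$ vertices and $m$ edges. It therefore contains a cycle, possibly of length two.

Suppose $e_v=\{p,q\}$ lies on a cycle. Then $p$ and $q$ are joined by at most $m-1$ edges $e_w$ with $w\ne v$. Along each of them, the weights to and from $v$ change by at most $t$. Hence $\delta_T(p,q)\le(m-1)t$, which proves (1).

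For (2), let $e_v=\{p,q\}$, and suppose $v$ lies on the edge $e_u=\{v,v'\}$. If $u\notin\{p,q\}$, then the successive differences in

$$\omega_T(p,v),\quad\omega_T(p,v'),\quad\omega_T(q,v'),\quad\omega_T(q,v)$$

are at most $t$, and likewise for the transposed weights. This gives $\delta_T(p,q)\le3t$, a contradiction.

So only $e_p$ and $e_q$ can contain $v$, and every degree is at most two. The degrees sum to $2m$, so they all equal two. Every edge therefore lies on a cycle. ∎

#### 2.5.4 Proof of Proposition 2.4.1

For $i\ge1$, put

$$a_i=\max\{2r+(n-i)\varepsilon,\,0\},\qquad b_i=-\max\{2r+(n+1-i)\varepsilon,\,0\}.$$

Let $(u_i,v_i)=(a_i,b_i)$ if $i\equiv n\pmod 2$, and $(u_i,v_i)=(b_i,a_i)$ otherwise. On the node set $\{1,2,\dots\}$, define

$$\omega_X(i,j)=u_{\min(i,j)},\qquad\omega_Y(i,j)=v_{\min(i,j)}.$$

Both $|u_i-v_{i+1}|$ and $|v_i-u_{i+1}|$ are at most $\varepsilon$. So the shift $i\mapsto i+1$ has distortion at most $\varepsilon$ in both directions, and $d_\infty(X,Y)\le\varepsilon$.

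For $i\ge n$, we have $|u_i|\le2r$. Collapsing these nodes to a single node with loop weight $0$ has distortion at most $2r$. Hence $\rho_n(X)\le r$.

Every correspondence contains pairs $(1,y)$ and $(x,1)$. Its distortion is therefore at least

$$|\omega_X(1,x)-\omega_Y(y,1)|=a_1-b_1=4r+(2n-1)\varepsilon.$$

If $r=0$, restrict both networks to $\{1,\dots,n\}$ and use the map $i\mapsto\min(i+1,n)$. Its distortion is at most $\varepsilon$, because $|u_n-v_n|=\varepsilon$. ∎

#### 2.5.5 Proof of Proposition 2.4.2

Put $m=n+2$. We construct a network $Y$ with $m$ nodes and zero loop weights such that:

- (a) its automorphism group is transitive;
- (b) distinct nodes have $\delta_Y\ge m/4$;
- (c) after some node $v$ is deleted, some pair has $\delta_{Y\setminus\{v\}}\le1$.

*Odd $m$.* Take $Y=\mathbb Z/m$, and let $\omega_Y(i,j)$ be the residue of $j-i$ of least absolute value. Translations give (a). The difference of two rows takes the values $d$ and $d-m$ for some $0<d<m$, which gives (b). For (c), delete $0$ and take the pair $(m\pm1)/2$.

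*Even $m=2\ell$.* Take $Y=(\mathbb Z/\ell)\times\{+,-\}$. The weight between $(i,+)$ and $(j,-)$, in either direction, is the residue of $i+j$ in $\{0,\dots,\ell-1\}$. All other weights are zero.

Property (a) follows by swapping the two sides and by translating them in opposite directions. Distinct nodes on one side have $\delta_Y\ge\ell/2$, as in the odd case. Nodes on opposite sides have $\delta_Y\ge\ell-1\ge\ell/2$. For (c), delete $(0,-)$ and take the pair $(-1,+)$, $(0,+)$.

In both cases, let $X=Y\setminus\{v\}$. Every $(n+1)$-tuple in $Y$ omits a node, so (a) gives $\mathrm M_{n+1}(X)=\mathrm M_{n+1}(Y)$. Merging the pair in (c) has distortion at most $1$, so $\rho_n(X)\le\frac12$. Every map $Y\to X$ identifies two nodes, so its distortion is at least $m/8$ by (b) and (F2). ∎

## 3 Stability of reconstruction

### 3.1 The modulus of reconstruction

**Theorem 3.1.1.** *Let $n\ge1$ and $r,\varepsilon\ge0$.*

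1. *If $k\le n$, then $\Phi_{n,k}(r,\varepsilon)=\infty$.*
2. *At order $n+1$,*
$$\max\{\tfrac{n+2}{8}r,\ (n-\tfrac12)\varepsilon\}\le\Phi_{n,n+1}(r,\varepsilon)\le8(n+1)r+(8n+\tfrac12)\varepsilon.$$
3. *If $k\ge n+2$, then*
$$2r+(n-\tfrac12)\varepsilon\le\Phi_{n,k}(r,\varepsilon)\le8r+(4n+\tfrac12)\varepsilon.$$
4. *Using all orders,*
$$\Phi_{n,\infty}(r,\varepsilon)=2r+(n-\tfrac12)\varepsilon.$$

Optimizing over $n$ gives a Hölder estimate. It applies, for example, to a Lipschitz weight function on a compact subset of $\mathbb R^q$.

**Corollary 3.1.2.** *Let $H,q>0$, and suppose $\rho_m(X)\le Hm^{-1/q}$ for all $m$. If $0<\varepsilon\le H$ and $d_\infty(X,Y)\le\varepsilon$, then*

$$d_{\mathcal N}(X,Y)\le4H^{q/(q+1)}\varepsilon^{1/(q+1)}.$$

*The exponent $1/(q+1)$ is optimal under these hypotheses.*

*Proof.* Apply Theorem 3.1.1(4) with $n=\lceil(H/\varepsilon)^{q/(q+1)}\rceil$.

For optimality, use Proposition 2.4.1 with $r=0$ and $\varepsilon=Hn^{-1-1/q}$. Then $\rho_m(X)\le n\varepsilon/2$ for $m<n$, and $\rho_m(X)=0$ otherwise, so the hypothesis holds. Moreover,

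$$d_{\mathcal N}(X,Y)\ge n\varepsilon/2=\tfrac12H^{q/(q+1)}\varepsilon^{1/(q+1)}.\qquad∎$$

### 3.2 Finite networks

If both networks have at most $n$ nodes, then $d_\infty=d_n$. Theorem 3.1.1(4) and Proposition 2.4.1 then give the sharp inequality $d_{\mathcal N}\le(n-\frac12)d_n$. When the size of $Y$ is unrestricted, one more order and an additive constant suffice.

**Theorem 3.2.1.** *There is an absolute constant $C$ such that, for every network $X$ with at most $n$ nodes and every network $Y$,*

$$d_{\mathcal N}(X,Y)\le(n+C)\,d_{n+1}(X,Y).$$

*No such bound holds with $d_n$ in place of $d_{n+1}$, and $n+C$ cannot be replaced by a number smaller than $n-\frac12$.*

### 3.3 Weak isomorphism in compact networks

Call $X$ *compact* if it carries a compact topology for which $\omega_X$ is continuous. No countability or separation axiom is imposed. The *skeleton* $\operatorname{sk}(X)$ is the network obtained by identifying nodes with $\delta_X=0$.

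In the terminology of [CM17], two networks are *Type II weakly isomorphic* if $d_{\mathcal N}=0$. They are *Type I weakly isomorphic* if they admit a correspondence of distortion zero, and *strongly isomorphic* if there is a weight-preserving bijection between them.

**Theorem 3.3.1.**

1. *Any two compact networks $X,Y$ admit a correspondence of distortion $2d_{\mathcal N}(X,Y)$. For such networks, the following are equivalent: equality of all motif sets, Type II weak isomorphism, strong isomorphism of skeleta, and Type I weak isomorphism.*
2. *For a network $X$ with bounded weights, the following are equivalent:*
   - *(a) every network $Y$ with $d_\infty(X,Y)=0$ satisfies $d_{\mathcal N}(X,Y)=0$;*
   - *(b) $\rho_n(X)\to0$;*
   - *(c) $X$ is Type II weakly isomorphic to a compact network.*

### 3.4 Metric spaces

For metric spaces, $d_{\mathcal N}=d_{\rm GH}$. The modified distance is

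$$\widehat d_{\rm GH}(X,Y)=\tfrac12\max\Big\{\inf_{f:X\to Y}\operatorname{dis}f,\ \inf_{g:Y\to X}\operatorname{dis}g\Big\}.$$

The constant $2n-1$ of [OV22] is sharp for networks, by Proposition 2.4.1. The triangle inequality halves it, up to an additive constant.

**Theorem 3.4.1.** *If $X,Y$ are metric spaces and $|X|\le n$, then*

$$d_{\rm GH}(X,Y)\le n\,\widehat d_{\rm GH}(X,Y).$$

*For every $n\ge4$, there are $n$-point metric spaces with $\widehat d_{\rm GH}(X,Y)\le\frac12$ and $d_{\rm GH}(X,Y)\ge\frac{n-2}{2}$.*

### 3.5 Proofs from Section 3

#### 3.5.1 Proof of Theorem 3.1.1

**Lower bounds.** For (1), take equilateral metric spaces with $n$ and $n+1$ points and side length $L$. Their motif sets agree up to order $n$. Their distance is at least $L/2$, and $L$ is arbitrary.

The other lower bounds follow from Proposition 2.4.1 and from Proposition 2.4.2 with all weights multiplied by $2r$.

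**Upper bounds.** Take $\lambda>2\rho_n(X)$ and $\varepsilon>d_k(X,Y)$; we pass to the infima at the end. By (F3), there is a map $\varphi_0:X\to Z$ with $|Z|\le n$ and distortion at most $\lambda$.

Put $t=2(\lambda+\varepsilon)$. Any set of at most $k$ nodes of either network maps to $Z$ with distortion at most $\lambda+\varepsilon$. If the set has more than $n$ nodes, then it is not $t$-separated, by (F2).

For $k\ge n+2$, Proposition 2.2.2 therefore applies with $\sigma=t$. It gives

$$2d_{\mathcal N}(X,Y)\le8\lambda+(8n+1)\varepsilon.$$

For $k=n+1$, Lemma 2.3.1(1) shows that no set of $n+2$ nodes is $(n+1)t$-separated. Proposition 2.2.2 applies with $\sigma=(n+1)t$, and gives

$$2d_{\mathcal N}(X,Y)\le8(n+1)\lambda+(16n+1)\varepsilon.$$

Now let $k=\infty$. Suppose one of the two networks maps to a finite network $Z'$ with distortion at most $u$. Then every finite subset of the other maps to $Z'$ with distortion at most $u+\varepsilon$. A product of copies of $Z'$ is compact, so the whole of the other network does too.

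Starting from $\varphi_0$, we thus obtain maps $\varphi_0,\dots,\varphi_n$, defined alternately on $X$ and $Y$, with

$$\operatorname{dis}\varphi_j\le\lambda+j\varepsilon,\qquad\operatorname{im}\varphi_{j+1}\subseteq\operatorname{im}\varphi_j.$$

These $n+1$ images are nonempty subsets of $Z$. So $\operatorname{im}\varphi_j=\operatorname{im}\varphi_{j+1}$ for some $j\le n-1$. By (F3),

$$2d_{\mathcal N}(X,Y)\le2\lambda+(2n-1)\varepsilon.\qquad∎$$

#### 3.5.2 Proof of Theorem 3.2.1

Optimality follows from the equilateral example above and from Proposition 2.4.1.

For the inequality, we may assume $|X|=n$. By scaling, it suffices to prove $2d_{\mathcal N}(X,Y)\le2n+O(1)$ when $d_{n+1}(X,Y)<1$. Fix $f:X\to Y$ of distortion at most $1$.

**Case 1: $X$ is $8$-separated.** Then $f$ is injective and $S=f(X)$ is $6$-separated. For $y\notin S$, the set $S\cup\{y\}$ maps to $X$ with distortion at most $1$. This map identifies two nodes, and one of them must be $y$. We obtain a $2$-projection $\pi:Y\to S$.

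Lemma 2.2.1(1), with $s=6$, gives $|\omega_Y(y,z)-\omega_Y(\pi y,\pi z)|\le24$, unless $T=S\cup\{y,z\}$ has $n+2$ nodes and is $6$-separated.

In the remaining situation, each $T\setminus\{v\}$ maps to $X$ with distortion at most $1$. It therefore contains a pair $e_v$ with $\delta_{T\setminus\{v\}}(e_v)\le2$. We may choose $e_z=\{y,\pi y\}$. Lemma 2.3.1(2) gives $\delta_T(y,\pi y)\le2(n+1)$, and hence

$$|\omega_Y(y,z)-\omega_Y(\pi y,\pi z)|\le2n+4.$$

Thus $f^{-1}\pi$ maps $Y$ onto $X$ with distortion at most $2n+25$.

**Case 2: $X$ is not $8$-separated.** We adapt the nested-image argument to maps that are defined on only $n+1$ nodes at a time.

*Step 1: Cells.* Here $n\ge2$, and $X$ maps to a network with $n-1$ nodes with distortion at most $16$. By (F4) and (F2), $Y$ has no $34$-separated set with $n$ or $n+1$ nodes. A largest $34$-separated set $S\subseteq Y$, among those with at most $n-1$ nodes, is therefore saturated.

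Lemma 2.2.1 gives $\pi:Y\to S$ of distortion at most $136$. Call its fibres *cells*. There are at most $n-1$ cells, each of $\delta_Y$-diameter at most $\eta:=272$. Let $L$ be the number of cells that miss $f(X)$.

Let $s$ be the least positive integer such that $Y$ has no two nodes at $\delta_Y$-distance greater than $s$ from each other and from $f(X)$. It exists because $Y$ has bounded weights. Its definition has two consequences:

- There is a node $y_0$ such that every node of $Y$ is within $s$ of $f(X)\cup\{y_0\}$.
- If $s\ge2$, there are nodes $y_1,y_2$ at distance greater than $s-1$ from each other and from $f(X)$.

Put $\sigma=\min(s,n)$.

*Step 2: Moving tokens.* Let $N$ be the odd member of $\{n,n+1\}$. We run stages $j=N,N-1,\dots,0$, moving tokens between the two networks. Tokens on a common node form a *pile* and never separate.

At an odd stage, put a new token on every node of $X$, and carry all tokens to $Y$ by $f$.

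At the start of an even stage, the tokens occupy exactly $f(X)$. Call the stage *light* if $\sigma\le j\le n-4\sigma$, and *full* otherwise. Light stages can occur only when $\sigma=s$. An even stage proceeds as follows.

1. If it is light, add a token at $y_0$. If it is full, add one token in each of the $L$ empty cells.
2. If $j=0$, give each token the colour $\pi(y)$, where $y$ is its position, and stop.
3. While more than $n+1$ nodes are occupied, choose two piles in the same cell and move one onto the other. Call this a *merge*.
4. Carry the tokens to $X$ by a map of distortion at most $1$ on the occupied nodes, using (F4).

Define the *size* of a pile to be one plus the number of merges that have occurred among its tokens. In each merge, move a pile whose size is no greater than that of the other. The size of a token's pile never decreases, and it at least doubles whenever that token is moved in a merge.

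There are at most $5\sigma$ full stages, each with at most $L$ merges. Light stages have no merges. So each token is moved in at most $\log_2(1+5\sigma L)$ merges. Put

$$\kappa=\eta\big(1+2\log_2(1+5\sigma L)\big).$$

Let $A_j$ be the set of nodes occupied just after the new tokens of stage $j$ are placed. Let $\varphi_j:A_j\to S$ send a node to the final colour of its tokens.

The weight between the positions of two tokens changes by at most $1$ at each transfer between the networks. It changes by at most $\eta$ for each merge move of either token, and by at most $\eta$ under $\pi$. Hence

$$\operatorname{dis}\varphi_j\le j+\kappa.\tag{1}$$

*Step 3: Counting colours.* The set $K_j=\varphi_j(A_j)$ consists of the colours of all tokens placed at stages $\ge j$. So

$$S\supseteq K_0\supseteq K_1\supseteq\dots\supseteq K_N\ne\varnothing.$$

Let $j$ be the least index with $K_j=K_{j+1}$. Stage $0$ is full, so $|K_0\setminus K_1|=L$. Each index before $j$ loses at least one colour. Therefore

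$$j\le n-L.\tag{2}$$

We claim that $|K_i\setminus K_{i+1}|\ge2$ for every even $i$ with $0\le i\le\sigma/2-4\kappa$. If such an $i$ exists, then $s\ge2$ and stage $i$ is full. Choose $a_1,a_2\in A_i$ in the cells of $y_1,y_2$. They are at $\delta_Y$-distance greater than $\sigma-1-2\eta$ from each other and from $f(X)$.

On the other hand, $A_i$ meets every cell, so $\delta_Y\le\delta_{A_i}+2\eta$. By (1) and (F2), two nodes of $A_i$ with the same colour satisfy

$$\delta_Y\le2(i+\kappa)+2\eta\le\sigma-1-2\eta.$$

So $a_1$ and $a_2$ have distinct colours, both outside $\varphi_i(f(X))=K_{i+1}$. This proves the claim.

If $j>\sigma/2$, the claim accounts for at least $\sigma/4-2\kappa$ additional lost colours before index $j$. If $j\le\sigma/2$, then $j\le n-\sigma/2$. In both situations,

$$j\le n-\sigma/4+2\kappa.\tag{3}$$

*Step 4: Conclusion.* By (1) and (F3),

$$2d_{\mathcal N}(A_j,A_{j+1})\le2j+1+2\kappa.$$

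One of these two sets is $X$. The other is a set $A\subseteq Y$ from an even stage.

- If that stage is full, then $2d_{\mathcal N}(A,Y)\le2\eta$ by (F1). Bound $2j$ by adding (2) and (3).
- If it is light, then $2d_{\mathcal N}(A,Y)\le2\sigma$ by (F1). Bound $2j$ by adding (2) and $j\le n-4\sigma$.

Either way,

$$2d_{\mathcal N}(X,Y)\le2n-L-\sigma/4+7\kappa.$$

Since $\kappa=O(\log(2+\sigma+L))$, the quantity $7\kappa-L-\sigma/4$ is bounded above by an absolute constant. ∎

#### 3.5.3 Proof of Theorem 3.3.1

**Part (1).** Let $X$ be compact, and fix $x\in X$. The continuous function

$$(x',a)\longmapsto\max\{|\omega_X(x,a)-\omega_X(x',a)|,\ |\omega_X(a,x)-\omega_X(a,x')|\}$$

vanishes on $\{x\}\times X$. By the tube lemma, $\delta_X(x,\cdot)$ is arbitrarily small on a neighbourhood of $x$. So the quotient map onto the metric space $(\operatorname{sk}(X),\delta_X)$ is continuous, and this metric space is compact. By (F1), its weight function is Lipschitz and $\rho_n(X)\to0$.

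Take correspondences between $\operatorname{sk}(X)$ and $\operatorname{sk}(Y)$ whose distortions tend to $2d_{\mathcal N}(X,Y)$. Replacing them by their closures does not change their distortions.

The nonempty closed subsets of a compact metric space form a compact space under the Hausdorff distance [BBI01, Theorem 7.3.8]. So a subsequence converges to a closed set $R$. Its projections are closed and dense, hence surjective. The weights are Lipschitz, so $\operatorname{dis}(R)\le2d_{\mathcal N}(X,Y)$. The preimage of $R$ in $X\times Y$ is an optimal correspondence.

If all motif sets agree, then Theorem 3.1.1(4) gives $d_{\mathcal N}(X,Y)\le2\rho_n(X)\to0$. If $d_{\mathcal N}(X,Y)=0$, then $R$ has distortion zero, so it is the graph of a weight-preserving bijection of skeleta. Such a bijection lifts to a correspondence of distortion zero between $X$ and $Y$. That correspondence forces all motif sets to agree.

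**Part (2).** The proof of (1) shows that (c) implies (b). Theorem 3.1.1(4) shows that (b) implies (a).

If $\delta_X$ is totally bounded, then the completion of $\operatorname{sk}(X)$ is a compact network at distance zero from $X$, by (F1). It remains to show that (a) fails when $\delta_X$ is not totally bounded. In that case, choose $s>0$ and nodes $x_1,x_2,\dots$ at pairwise $\delta_X$-distance greater than $s$.

Let $I$ be a set with $|I|>|X|$, and let $J$ be the set of its finite subsets. Choose an ultrafilter $\mathcal U$ on $J$ that contains $\{F:i\in F\}$ for each $i\in I$. Define

$$Y=X^J,\qquad\omega_Y(u,v)=\lim_{\mathcal U}\omega_X(u_F,v_F).$$

Constant functions embed $X$ in $Y$, and every motif of $Y$ is a limit of motifs of $X$. So $d_\infty(X,Y)=0$.

For each $F\in J$, choose an injection $\iota_F:F\to\{x_1,x_2,\dots\}$. Define $y^i_F=\iota_F(i)$ if $i\in F$, and $y^i_F=x_1$ otherwise. For $i\ne i'$, choosing a distinguishing node in each coordinate $F\supseteq\{i,i'\}$ shows that $\delta_Y(y^i,y^{i'})\ge s$.

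Every map $Y\to X$ identifies two of the nodes $y^i$. By (F2), $d_{\mathcal N}(X,Y)\ge s/4>0$. ∎

#### 3.5.4 Proof of Theorem 3.4.1

**Upper bound.** By scaling, suppose $f:X\to Y$ and $g:Y\to X$ have distortion at most $1$. We must show that $2d_{\rm GH}(X,Y)\le n$.

Let $F$ be the self-map of $X\sqcup Y$ given by $f$ and $g$. For $i\ge0$, put

$$A_i=F^i(X)\setminus F^{i+1}(Y),\qquad B_i=F^i(Y)\setminus F^{i+1}(X).$$

We have $A_{i+1}\subseteq F(A_i)$ and $B_{i+1}\subseteq F(B_i)$. So $|A_i|$ and $|B_i|$ are nonincreasing.

The chain $X\supseteq F(Y)\supseteq F^2(X)\supseteq\cdots$ has successive differences $A_0,B_1,A_2,B_3,\dots$. Let $m\ge1$ be its eventual cardinality, and put

$$\alpha=\sum_{i\ge0}\min(|A_i|,2),\qquad\beta=\sum_{i\ge0}\min(|B_i|,2).$$

Monotonicity gives

$$\alpha+\beta\le2\sum_{i\text{ even}}|A_i|+2+2\sum_{i\text{ odd}}|B_i|\le2(n-m)+2.\tag{4}$$

We claim that $2d_{\rm GH}(X,Y)\le1+\beta$. For $y\in Y$, let $\tau(y)$ be the least $i$ with $F^iy\in F^{i+1}(X)$. Choose $p(y)\in X$ with

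$$F^{\tau(y)}y=F^{\tau(y)}f(p(y)),$$

in a way that depends only on $\tau(y)$ and $F^{\tau(y)}y$. Then $d_Y(y,f(p(y)))\le\tau(y)$. Let $R$ be the union of the graph of $f$ and the pairs $(p(y),y)$.

Take $(x,y),(x',y')\in R$. There are two possibilities.

- Suppose $F^iy=F^iy'$ for some $i<\min(\tau(y),\tau(y'))$. Then $\tau(y)=\tau(y')>0$ and $x=p(y)=p(y')=x'$. Also $d_Y(y,y')\le i\le\beta$.
- Otherwise, $\tau(y)+\tau(y')\le\beta$, because $F^iy\in B_i$ for $i<\tau(y)$, and likewise for $y'$. The triangle inequality gives $|d_X(x,x')-d_Y(y,y')|\le1+\beta$.

This proves the claim. Exchanging the two spaces gives $2d_{\rm GH}(X,Y)\le1+\alpha$.

We are done unless $\alpha,\beta\ge n$. In that case, (4) forces $m=1$ and $\alpha=\beta=n$. Then $A_i=B_i=\varnothing$ for $i\ge n$, so $F^n(X)$ and $F^n(Y)$ are singletons. Both spaces therefore have diameter at most $n$, and the correspondence $X\times Y$ has distortion at most $n$.

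**Lower bound.** Put $t=n-3$ and $\Lambda=10n$. Both spaces have the points $o,p,q,1,\dots,t$. Assign heights $h(i)=i$ and $h(p)=h(q)=0$. Give $p$ the sign $+$ and $q$ the sign $-$. Give $i$ the sign $(-1)^{t-i}$ in $X$, and the opposite sign in $Y$.

Let $c_h=h/2$ for $0\le h<t$, and let $c_t=(t+1)/2$. For distinct $u,v\ne o$ with $h(u)\ge h(v)$, define

$$d(u,v)=\begin{cases}h(u)&\text{if the signs agree},\\ \Lambda+\operatorname{sgn}(u)\,c_{h(u)}&\text{otherwise}.\end{cases}$$

Set $d(o,u)=2\Lambda$ for positive $u$, and $d(o,u)=\frac52\Lambda$ for negative $u$.

Each sign class is an ultrametric space. Suppose $u,u'$ have the same sign, $h(u)>h(u')$, and $v$ has the other sign. If $h(v)>h(u)$, then $d(u,v)=d(u',v)$. Otherwise,

$$|d(u,v)-d(u',v)|\le c_{h(u)}+c_{h(u)-1}\le h(u)=d(u,u').$$

The remaining triangle inequalities follow from $\Lambda=10n$. So $X$ and $Y$ are metric spaces.

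In either direction, fix $o,p,q$, send $i$ to $i-1$ for $i\ge2$, and send $1$ to whichever of $p,q$ has its sign. These maps preserve signs and have distortion at most $1$. Thus $\widehat d_{\rm GH}(X,Y)\le\frac12$.

Consider a correspondence of distortion less than $n$. It relates $o$ only to $o$, since no other point has distances near both $2\Lambda$ and $\frac52\Lambda$. It must therefore preserve signs. So $t\in X$ is related to a positive point $y$, and $t\in Y$ is related to a negative point $x$. Its distortion is at least

$$d_X(t,x)-d_Y(y,t)=2c_t=n-2.\qquad∎$$

## 4 Discussion

Motifs of order $n+1$ determine a network with $n$ nodes. For a network that is only close to one with $n$ nodes, order $n+2$ is needed to keep the approximation error from being multiplied by $n$. Higher orders then improve the worst-case bound by at most a constant factor.

Three questions about constants remain open.

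- **The additive constant.** The constant $C$ produced by the proof of Theorem 3.2.1 is large. We have neither a proof nor a counterexample for $d_{\mathcal N}\le(n-\frac12)d_{n+1}$ when $|X|\le n$ and $Y$ is arbitrary.
- **Finite orders.** For $r>0$ and finite $k>n$, we determine $\Phi_{n,k}$ only up to absolute factors.
- **Metric spaces.** Theorem 3.4.1 leaves an additive gap of two in the best constant.
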